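\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\ns}[1]{\mathrel{\downarrow_{#1}}}
\DeclareMathOperator{\tp}{ga-tp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\LS}{LS}

\title[Transferring symmetry without towers]{Transferring symmetry in abstract elementary classes without towers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C48; Secondary 03C45}
\keywords{Abstract elementary classes; Superstability; Symmetry; Splitting; Limit models}

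\begin{document}

\begin{abstract}
In the classification theory of abstract elementary classes (AECs), symmetry of splitting is the property that leads from a local form of superstability to the uniqueness of limit models. VanDieren and Vasey proved that symmetry passes from $\lambda$ down to $\mu$ in any AEC with amalgamation that is superstable in every cardinal of $[\mu,\lambda]$. Their argument rests on the theory of reduced towers.

We prove the same theorem from the definitions: two non-splitting types are lifted to a single limit model of size $\lambda$, and $\lambda$-symmetry is applied once. The same lemmas show, again without towers, that a failure of symmetry produces the order property.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Work on categoricity in abstract elementary classes (AECs) has produced a local notion of superstability, phrased in terms of splitting \cite{Sh99, SV99}. To obtain structural consequences from it, one usually needs splitting to be symmetric as well. VanDieren \cite{Van16a} formulated the appropriate property, \emph{$\mu$-symmetry}, and showed that in a $\mu$-superstable class it is equivalent to the continuity of reduced towers. By \cite{GVV16}, it then gives the uniqueness of limit models of size $\mu$.

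\subsection{Transferring symmetry}
Our subject is the following theorem of VanDieren and Vasey \cite[Theorem 1.1]{VV17}. The case $\lambda=\mu^+$ is due to VanDieren \cite[Theorem 2]{Van16b}.

\begin{theorem}\label{main}
Let $\K$ be an AEC with amalgamation, and let $\LS(\K)\le\mu<\lambda$. If $\K$ is $\chi$-superstable for all $\chi\in[\mu,\lambda]$ and has $\lambda$-symmetry, then it has $\mu$-symmetry.
\end{theorem}

The proof in \cite{VV17} converts a failure of $\mu$-symmetry into a discontinuous reduced tower, enlarges that tower to size $\lambda$, and reaches a contradiction there. It uses both directions of VanDieren's equivalence, the density and restriction properties of reduced towers, and the uniqueness of limit models of size $\lambda$. It also develops extension and continuity properties for towers whose models have different cardinalities.

The proof in Section \ref{transfer-sec} needs none of this. An instance of $\mu$-symmetry concerns two elements $a$ and $b$ and a base model $M_0$. We extend the types of $a$ and $b$, without $\mu$-splitting, to one limit model $Z$ of size $\lambda$. By $\lambda$-superstability, neither extension $\lambda$-splits over some member of the chain that builds $Z$. This already gives an instance of $\lambda$-symmetry. Its two elements need not be $a$ and $b$, but as a pair they have the type of $ab$ over $M_0$. So a witness for the large instance, cut down to size $\mu$, gives a witness for the small one.

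We know of no earlier proof of Theorem \ref{main} that avoids towers. The lemmas on splitting and limit models that we use are variants of known ones, several from \cite{VV17} itself. We give their sources as we go and prove them in full. The contribution of this paper is the observation that they suffice.

\subsection{Symmetry and the order property}
The other key result of \cite{VV17} derives the order property from a failure of symmetry. Towers enter there as well, through the equivalence of symmetry with a weaker form of it \cite[Lemma 4.6]{VV17}. Vasey's later proof that all the forms of symmetry in \cite{VV17} agree \cite{Vas17} also passes through that lemma. In Section \ref{op-sec} we obtain the order property directly. That section is not needed for Theorem \ref{main}.

\subsection{Notes}
The reader needs only the basics of AECs, Galois types and monster models, as in \cite{Bal09}. Beyond these, the one result quoted without proof is the existence of universal extensions (Fact \ref{univ-fact}).

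\section{Background}

The following is in force for the rest of the paper.

\begin{hypothesis}
$\K$ is an AEC with amalgamation, $\LS(\K)\le\mu<\lambda$, and $\K_\mu$ is nonempty and has joint embedding.
\end{hypothesis}

The condition on $\K_\mu$ is part of $\mu$-superstability. As in \cite{VV17}, we work in a monster model $\C$. A \emph{model} is a strong substructure of $\C$ with cardinality in $[\mu,\lambda]$, and an \emph{embedding} is a $\K$-embedding. Thus inclusions between models are strong, and every embedding between models extends to an automorphism of $\C$. The Galois type $\tp(\bar a/M)$ is the orbit of $\bar a$ under the automorphisms fixing $M$ pointwise. The type $\tp(a/M)$ is non-algebraic exactly when $a\notin M$.

A model $Y\ge X$ is \emph{universal over $X$} if every extension of $X$ of size $\|X\|$ embeds into $Y$ over $X$.

\begin{remark}\label{univ-rmk}
Suppose that $Y$ is universal over $X$, that $W\le W'$, and that $\|W'\|\le\|X\|$. Then every embedding $f:W\to X$ extends to an embedding $W'\to Y$. Indeed, extend $f$ to an automorphism $g$, and embed into $Y$, over $X$, a model of size $\|X\|$ containing $X\cup g(W')$. In particular, $Y$ is universal over every model contained in $X$.
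\end{remark}

\begin{fact}[{\cite[II.1.16]{Sh09}; see also \cite{GV06}}]\label{univ-fact}
Let $\chi\ge\LS(\K)$. If $\K$ is stable in $\chi$ and $\K_\chi$ has no maximal models, then every $X\in\K_\chi$ has a proper extension in $\K_\chi$ that is universal over $X$.
\end{fact}

\begin{definition}
Let $\delta$ be a limit ordinal. A \emph{universal chain} is a strictly increasing continuous chain $\seq{X_i:i\le\delta}$ in which each $X_{i+1}$ is universal over $X_i$ and has the same size as $X_i$. In such a chain, $\|X_i\|=\|X_0\|+|i|$. When $\delta<\|X_0\|^+$, the model $X_\delta$ is called \emph{limit over $X_0$}.
\end{definition}

Let $N\le Y$ and $\|N\|=\chi$. The type $\tp(a/Y)$ \emph{does not $\chi$-split over $N$} if $f(\tp(a/W))=\tp(a/f(W))$ whenever $W\in\K_\chi$, $N\le W\le Y$, and $f:W\to Y$ is an embedding over $N$. We write this as
\[ a\ns{N}Y. \]
\emph{The cardinal $\chi$ is always the size of the base $N$.} Since types are orbits, $a\ns{N}Y$ says:
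\begin{quote}
every embedding $f:W\to Y$ over $N$, where $N\le W\le Y$ and $\|W\|=\|N\|$, extends to an automorphism of $\C$ fixing $a$.
\end{quote}
This is the form we use. The relation is invariant under automorphisms, so it depends on $a$ only through $\tp(a/Y)$. It persists when $Y$ is shrunk, or when $N$ is enlarged inside $Y$ without changing its size. It holds as soon as $a\ns{N}W$ for all $W$ of size $\|N\|$ between $N$ and $Y$.

\begin{definition}\label{ss-def}
For $\chi\ge\LS(\K)$, the class $\K$ is \emph{$\chi$-superstable} if:
\begin{enumerate}
\item $\K_\chi$ is nonempty, with joint embedding and without maximal models;
\item $\K$ is stable in $\chi$;
\item\label{ss-chain} for each universal chain $\seq{X_i:i\le\delta}$ in $\K_\chi$ and each element $a$, there is $i<\delta$ with $a\ns{X_i}X_\delta$.
\end{enumerate}
\end{definition}

In \cite{VV17} the chains in (\ref{ss-chain}) are not required to be continuous, so the definition there implies this one. By Fact \ref{univ-fact}, a universal chain can be continued through any cardinality in which $\K$ is superstable.

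Finally we recall VanDieren's symmetry property \cite{Van16a}, \cite[Definition 2.11]{VV17}, giving a name to its hypothesis.

\begin{definition}\label{sym-def}
A \emph{$\chi$-configuration} is a tuple $(N,M_0,M,a,b)$ such that:
\begin{enumerate}
\item $N,M_0,M\in\K_\chi$, $M_0$ is limit over $N$, and $M$ is universal over $M_0$;
\item $a\in M\setminus M_0$ and $a\ns{N}M_0$;
\item $b\notin M$ and $b\ns{M_0}M$.
\end{enumerate}
A \emph{witness} for it is a model $B$, limit over $M_0$, such that $b\in B$ and $a\ns{N}B$. The class $\K$ has \emph{$\chi$-symmetry} if every $\chi$-configuration has a witness.
\end{definition}

\section{Transferring symmetry}\label{transfer-sec}

We first show how to lift a non-splitting type from size $\mu$ to size $\lambda$ (Proposition \ref{lift}). We then give a criterion for a configuration to have a witness (Lemma \ref{pair}), and deduce Theorem \ref{main}.

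We begin with weak transitivity \cite[Proposition 3.7]{Vas16} and extension \cite[Theorem I.4.10]{Van06}, allowing the base $N$ to be smaller than the other models. Compare \cite[Propositions 3.2 and 3.4, Claim 3.8]{VV17}.

\begin{lemma}\label{basic}
Let $N\le X\le Y$ with $\|X\|=\|Y\|=\chi$. Assume that $Y$ is universal over $X$ and that $a\ns{N}Y$.
\begin{enumerate}
\item\label{trans} If $Y\le Y'\in\K_\chi$ and $a\ns{X}Y'$, then $a\ns{N}Y'$.
\item\label{ext} If $\K$ is $\chi$-superstable, $a\ns{X}Y$ and $a\notin Y$, then there is $Y'$ limit over $Y$ with $a\ns{N}Y'$ and $a\notin Y'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(\ref{trans}) Embed $Y'$ into $Y$ over $X$. Since $a\ns{X}Y'$, this embedding extends to an automorphism $g$ fixing $a$. As $g(Y')\le Y$, we have $a\ns{N}g(Y')$. Apply $g^{-1}$, which fixes $N$ and $a$.

(\ref{ext}) Take $Y''$ limit over $Y$ and an embedding $f:Y''\to Y$ over $X$. Since $a\ns{X}Y$, the map $f\rest Y$ extends to an automorphism $g$ fixing $a$. Then $g^{-1}f$ fixes $Y$, so $Y':=g^{-1}f(Y'')$ is limit over $Y$. As $g(Y')\le Y$, we have $a\ns{N}g(Y')$ and $a\notin g(Y')$. Apply $g^{-1}$.
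\end{proof}

The next lemma is the back-and-forth argument familiar from special models. It is used in this setting in \cite{Van16b} and \cite[Proposition 3.1]{VV17}.

\begin{lemma}\label{bf}
Let $\chi\le\lambda$ be a cardinal, and let $\seq{X_i:i\le\chi}$ and $\seq{Z_i:i\le\chi}$ be universal chains with $X_0\le Z_0$ and $\|Z_0\|\le\chi$. Then $X_\chi\cong_{X_0}Z_\chi$.
\end{lemma}
\begin{proof}
Note that $\|X_i\|\le\|Z_i\|\le\chi$ for all $i$. List $Z_\chi$ as $\seq{z_i:i<\chi}$, with repetitions, so that $z_i\in Z_i$. (Partition $\chi$ into sets $A_k$, $k<\chi$, of size $\chi$, use the indices in $A_k\setminus k$ to list $Z_k$, and fill the remaining places from $Z_0$.)

We build an increasing continuous sequence of embeddings $f_i:X_i\to Z_i$, starting with the inclusion. Given $f_i$, choose $W\le Z_i$ of size $\|X_i\|$ containing $f_i(X_i)$ and $z_i$. By Remark \ref{univ-rmk}, $f_i^{-1}$ extends to $g:W\to X_{i+1}$. By the same remark, $g^{-1}:g(W)\to Z_i$ extends to $f_{i+1}:X_{i+1}\to Z_{i+1}$. This map extends $f_i$ and has $z_i$ in its range. Hence $f_\chi$ is onto.
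\end{proof}

We can now lift types. The statement is a form of \cite[Proposition 5.1]{VV17}, and the limit step follows \cite[Proposition 3.3]{VV17}.

\begin{proposition}\label{lift}
Assume that $\K$ is $\chi$-superstable for all $\chi\in[\mu,\lambda)$. Let $N,M\in\K_\mu$ with $M$ universal over $N$, and let $a\notin M$ satisfy $a\ns{N}M$. If $\seq{Z_i:i\le\lambda}$ is a universal chain with $M\le Z_0$, then some $c\notin Z_\lambda$ realizes $\tp(a/M)$ and satisfies $c\ns{N}Z_\lambda$.
\end{proposition}
\begin{proof}
We build a universal chain $\seq{X_i:i\le\lambda}$ such that $X_0=M$, each $X_{i+1}$ is limit over $X_i$, and for all $i\le\lambda$,
\[ a\notin X_i \quad\text{and}\quad a\ns{N}X_i. \]
This is enough: by Lemma \ref{bf} some automorphism fixing $M$ carries $X_\lambda$ onto $Z_\lambda$, and we let $c$ be the image of $a$.

\smallskip\noindent\underline{Successor step.}
Suppose that $X_i$ is given, $i<\lambda$, and let $\chi:=\|X_i\|<\lambda$. By Lemma \ref{basic}(\ref{ext}), it suffices to find $X\in\K_\chi$ containing $N$ such that $X_i$ is universal over $X$ and $a\ns{X}X_i$. For $i=0$, take $X=N$. For $i>0$, $\chi$-superstability provides $X$ once we know that $X_i$ is limit over a model containing $M$.

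If $i$ is a successor, this holds by construction. If $i$ is a limit ordinal and $\|X_k\|=\chi$ for some $k<i$, then $X_i$ is limit over $X_k$. Otherwise $i=\chi$. In that case, take any universal chain $\seq{Y_k:k\le\chi}$ in $\K_\chi$ with $M\le Y_0$. Lemma \ref{bf} gives $X_i\cong_M Y_\chi$, as required.

\smallskip\noindent\underline{Limit step.}
Let $\delta\le\lambda$ be a limit ordinal and $X_\delta:=\bigcup_{i<\delta}X_i$. Clearly $a\notin X_\delta$. Given $W\in\K_\mu$ with $N\le W\le X_\delta$, we must show that $a\ns{N}W$. If $\kappa:=\cf(\delta)>\mu$, then $W$ lies in some $X_i$ with $i<\delta$, and we are done. So let $\kappa\le\mu$, and let $\seq{i_j:j<\kappa}$ be strictly increasing and cofinal in $\delta$.

We build a universal chain $\seq{W_j:j\le\kappa}$ in $\K_\mu$ with $W_0=N$ and $W_j\le X_{i_j}$ for $j<\kappa$. Given $W_j$, choose $V\le X_{i_j}$ of size $\mu$ containing $W_j$ and $W\cap X_{i_j}$. By Fact \ref{univ-fact} and Remark \ref{univ-rmk}, $V$ has a proper universal extension $W_{j+1}\le X_{i_{j+1}}$ of size $\mu$. Take unions at limits. Then $W\le W_\kappa$.

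By $\mu$-superstability, $a\ns{W_j}W_\kappa$ for some $j<\kappa$. Also $a\ns{N}W_{j+1}$, because $W_{j+1}\le X_{i_{j+1}}$. Lemma \ref{basic}(\ref{trans}) gives $a\ns{N}W_\kappa$, and hence $a\ns{N}W$.
\end{proof}

The last lemma lets us replace the pair $ab$ of a configuration by another pair. Its first part is close to \cite[Lemma 5.6]{BGKV16} and \cite[Lemma 5.6]{VV17}; compare also the proof of \cite[Theorem 3]{Van16a}. The lemma in \cite{VV17} assumes non-forking, a strengthening of non-splitting. Here non-splitting is enough.

\begin{lemma}\label{pair}
Assume that $\K$ is $\mu$-superstable. Let $(N,M_0,M,a,b)$ be a $\mu$-configuration, and let $Y=Y_\delta$ for a universal chain $\seq{Y_i:i\le\delta}$ with $M\le Y_0$.
\begin{enumerate}
\item\label{same} If $a'\in Y$ realizes $\tp(a/M_0)$, $b'$ realizes $\tp(b/M)$, and $b'\ns{M_0}Y$, then $\tp(a'b'/M_0)=\tp(ab/M_0)$.
\item\label{wit} If $b'\in Y$, $a'\ns{N}Y$, and $\tp(a'b'/M_0)=\tp(ab/M_0)$, then the configuration has a witness.
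\end{enumerate}
\end{lemma}
\begin{proof}
(\ref{same}) Choose $k<\delta$ with $a'\in Y_k$, and an automorphism $\sigma$ fixing $M_0$ with $\sigma(a)=a'$. Take a model of size $\|Y_k\|$ containing $Y_k\cup\sigma(M)$, and let $e$ embed it into $Y$ over $Y_k$. Then $e\sigma\rest M$ embeds $M$ into $Y$ over $M_0$ and sends $a$ to $a'$. Since $b'\ns{M_0}Y$, this embedding extends to an automorphism fixing $b'$. Therefore
\[ \tp(a'b'/M_0)=\tp(ab'/M_0)=\tp(ab/M_0), \]
where the second equality holds because $a\in M$ and $b'$ realizes $\tp(b/M)$.

(\ref{wit}) Choose $k<\delta$ with $b'\in Y_k$, and $V\le Y_k$ of size $\mu$ containing $M_0$ and $b'$. By Fact \ref{univ-fact} and Remark \ref{univ-rmk}, some $V'\le Y$ is limit over $V$. Replacing $V$ by $M_0$ at the start of its chain shows that $V'$ is limit over $M_0$. Moreover $b'\in V'$ and $a'\ns{N}V'$. An automorphism fixing $M_0$ and sending $a'b'$ to $ab$ carries $V'$ to a witness.
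\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(N,M_0,M,a,b)$ be a $\mu$-configuration. Fix a universal chain $\seq{Z_i:i\le\lambda}$ in $\K_\lambda$ with $M\le Z_0$, and put $Z:=Z_\lambda$. Proposition \ref{lift}, applied to $(N,M_0,a)$ and to $(M_0,M,b)$, gives $c,d\notin Z$ such that
\begin{equation}\label{cd}
\begin{aligned}
\tp(c/M_0)&=\tp(a/M_0), &\qquad c&\ns{N}Z,\\
\tp(d/M)&=\tp(b/M), & d&\ns{M_0}Z.
\end{aligned}
\end{equation}
By $\lambda$-superstability there is $i<\lambda$ with $c\ns{Z_i}Z$ and $d\ns{Z_i}Z$. Let $j:=i+\omega$. Then $j<\lambda$, the model $Z_j$ is limit over $Z_i$, and $Z$ is universal over $Z_j$. In particular, some $a'\in Z$ realizes $\tp(c/Z_j)$. We have
\[ a'\in Z\setminus Z_j,\qquad a'\ns{Z_i}Z_j,\qquad d\notin Z,\qquad d\ns{Z_j}Z, \]
so $(Z_i,Z_j,Z,a',d)$ is a $\lambda$-configuration.

By $\lambda$-symmetry there is $B$, limit over $Z_j$, with $d\in B$ and $a'\ns{Z_i}B$. Since $a'\ns{N}Z_j$ by (\ref{cd}), Lemma \ref{basic}(\ref{trans}) gives $a'\ns{N}B$. Lemma \ref{pair}(\ref{same}), with $Y=Z$, gives $\tp(a'd/M_0)=\tp(ab/M_0)$. Lemma \ref{pair}(\ref{wit}), with $Y=B$, now gives a witness for $(N,M_0,M,a,b)$.
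\end{proof}

\section{Symmetry from no order property}\label{op-sec}

The two parts of Lemma \ref{pair} also give the two halves of an order. The construction below is Shelah's classical argument for symmetry of forking, which was brought to AECs in \cite[Theorem 5.14]{BGKV16}.

\begin{definition}[\cite{Sh99}]
The class $\K$ has the \emph{$\mu$-order property of length $\lambda$} if some model contains tuples $\seq{\bar c_\alpha:\alpha<\lambda}$, each of length $\mu$, such that $\tp(\bar c_\alpha\bar c_\beta/\emptyset)\ne\tp(\bar c_{\beta'}\bar c_{\alpha'}/\emptyset)$ whenever $\alpha<\beta<\lambda$ and $\alpha'<\beta'<\lambda$.
\end{definition}

\begin{theorem}[{\cite[Lemma 5.7]{VV17}}]\label{op}
Assume that $\K$ is $\chi$-superstable for all $\chi\in[\mu,\lambda)$. Then $\K$ has $\mu$-symmetry or the $\mu$-order property of length $\lambda$.
\end{theorem}
\begin{proof}
Suppose that the $\mu$-configuration $(N,M_0,M,a,b)$ has no witness. Fix a universal chain $\seq{Z_i:i\le\lambda}$ with $Z_0=M$, and put $Z:=Z_\lambda$. Proposition \ref{lift} gives $c$ and $d$ as in (\ref{cd}). For $\alpha<\lambda$, let $Y_\alpha:=Z_{\omega\cdot(\alpha+1)}$, and choose $a_\alpha,b_\alpha\in Y_{\alpha+1}$ realizing $\tp(c/Y_\alpha)$ and $\tp(d/Y_\alpha)$ respectively.

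Let $\alpha<\beta<\lambda$. Then $a_\alpha,b_\alpha\in Y_\beta$, while $b_\beta\ns{M_0}Y_\beta$ and $a_\beta\ns{N}Y_\beta$. The two parts of Lemma \ref{pair}, with $Y=Y_\beta$, give
\[ \tp(a_\alpha b_\beta/M_0)=\tp(ab/M_0)\ne\tp(a_\beta b_\alpha/M_0). \]
So if $\bar m$ enumerates $M_0$ in order type $\mu$, the tuples $\bar c_\alpha:=a_\alpha b_\alpha\bar m$ are as required.
\end{proof}

\begin{remark}
In \cite[Theorem 5.8]{VV17}, $\mu$-symmetry is deduced from superstability in all cardinals of $[\mu,\beth_{(2^\mu)^+})$ by combining this statement with known facts on the order property. That deduction applies unchanged.
\end{remark}

\end{document}
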